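# Algebro-Geometric Solutions of the Kadomtsev–Petviashvili Hierarchy from Focusing and Defocusing Symmetry Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that symmetry constraints characterize the regular algebro-geometric solutions of the KP-I hierarchy. A real potential, bounded with all its derivatives, is algebro-geometric of rank one if and only if it is the intensity both of a focusing and of a defocusing solution of the vector nonlinear Schrödinger equation. Singular spectral curves are allowed. The genus $g$ and the least numbers $N_\pm$ of components satisfy $g\le N_+N_-$, and this is sharp for every pair $(N_+,N_-)$. For a smooth curve we give all these constraints in theta functions, and we prove that $N_\pm\le g$ and that $N_++1$ is the separating gonality of the curve.

## 1 Introduction

The Kadomtsev–Petviashvili (KP) equation
$$u_t=\tfrac14u_{xxx}+3uu_x+\tfrac34\partial_x^{-1}u_{t_2t_2}\tag{1.1}$$
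is the first member of Sato's hierarchy [5]. Krichever [13] attached theta function solutions of this hierarchy to every compact Riemann surface. Dubrovin and Natanzon [7] determined which of them are real and smooth. For the KP-I form $t_2=iy$, these come from real curves that are separated by their ovals.

A second source of solutions is the symmetry constraint [2, 12], which identifies $u$ with a sum of $N$ squared eigenfunctions. It turns the KP hierarchy into the $N$-component nonlinear Schrödinger (NLS) hierarchy. Zhao and Fan [22] used the case $N=1$ to represent solutions of all KP flows by hyperelliptic theta functions. They asked for an extension to all $N$, as a route to a complete description of the algebro-geometric solutions. Their motivation was Miller's observation [16] that the vector NLS hierarchies approximate the KP hierarchy as $N\to\infty$.

The passage from a curve to a constraint is well understood. The residue theorem gives quadratic relations between Baker–Akhiezer functions (Cherednik [3]). It leads to self-consistent potentials for the nonstationary Schrödinger operator [6, 14] and to rational reductions of the KP hierarchy [15]. Theta function solutions were constructed for $N=2$ by Elgin, Enolski and Its [9]. Kalla [11] constructed them for every $N$ from a meromorphic function of degree $N+1$, with focusing and defocusing reality conditions and the link to KP-I. These works start from spectral data. They do not recognize an algebro-geometric potential from its constraints, and a single constraint cannot do so (Remark 5.2).

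In this paper we prove that two constraints of opposite signs do recognize it. Up to functions of $y$, a real potential $u(x,y)$ with bounded derivatives is algebro-geometric exactly when
$$u=|q|^2=-|p|^2,$$
where $q$ solves the focusing and $p$ the defocusing vector NLS equation. If $N_+$ and $N_-$ are the least numbers of components of $q$ and $p$, then
$$\tfrac12\max(N_+,N_-)\le g\le N_+N_- .$$
No curve is assumed in advance, and no smoothness or nonspecialty condition is imposed on the spectral data. All these potentials arise from one explicit system of ordinary differential equations with unrestricted initial data. This extends to KP-I the link between finite-gap Hill operators and the Neumann system found by Moser [17] and Veselov [21]. Lax matrices of the kind we use appear in the work of Ratiu [18] and Schilling [19].

To our knowledge the characterization (Theorem 5.1), the exact count of components (Theorem 5.4) and the sharpness of the genus bound (Theorem 5.5) are new. The hyperelliptic formulas of [22] correspond to $N=1$ in Theorem 5.3.

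Section 2 fixes the definitions. Section 3 reduces a pair of constraints to a Neumann-type system. Section 4 bounds the genus and constructs the constraints of an algebro-geometric potential. Section 5 contains the main theorem and the theta function representations.

## 2 Sato KP hierarchy, vector NLS hierarchy and symmetry constraints

Let $\partial=\partial_x$. For a formal pseudodifferential operator $A$, write $A_+$ for its differential part, $A_-=A-A_+$, and $\operatorname{res}A$ for the coefficient of $\partial^{-1}$. We write $A^*$ for the formal transpose and $A^\dagger$ for the formal Hermitian adjoint. The KP hierarchy is
$$L_{t_j}=[B_j,L],\qquad L=\partial+u\partial^{-1}+\cdots,\qquad B_j=(L^j)_+ .$$
The $N$-component NLS hierarchy is its reduction
$$L=\partial+\sum_{l=1}^Nq_l\partial^{-1}q_l^*,\qquad \partial_{t_j}q_l=B_jq_l,\qquad \partial_{t_j}q_l^*=-B_j^*q_l^* .\tag{2.1}$$
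The KP-I form has $t_1=x$, $t_2=iy$ and $t_j\in i^{j-1}\mathbb R$. With $q^*_l=\sigma\bar q_l$, $\sigma=\pm1$, the second flow of (2.1) is
$$iq_y+q_{xx}+2\sigma|q|^2q=0 .\tag{2.2}$$
It is focusing for $\sigma=+1$ and defocusing for $\sigma=-1$. Vectors such as $q$ are rows. The times $t_3,t_4,\dots$ are frozen until Section 5.

Let $\mathcal B$ be the algebra of smooth complex functions on $\mathbb R^2$ that are bounded with all derivatives. For a real $u\in\mathcal B$ put
$$\mathcal L=i\partial_y+\partial^2+2u .$$
Let $\mathcal C$ be the algebra of pseudodifferential operators in $x$, with coefficients in $\mathcal B$, that commute with $\mathcal L$. Let $\mathcal A\subset\mathcal C$ consist of the differential operators. Both algebras are closed under $\dagger$. We write $u\simeq v$ if $u-v$ depends only on $y$.

**Definition.** The *genus* $g(u)$ is the number of positive integers that are not orders of elements of $\mathcal A$. The potential is *algebro-geometric* (regular, of rank one) if $g(u)<\infty$. A *constraint of sign $\sigma$* is a solution $q\in\mathcal B^N$ of (2.2) with $u\simeq\sigma|q|^2$. The least possible $N$ is denoted by $N_\sigma(u)\in\{0,1,\dots,\infty\}$.

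A finite $g(u)$ is the arithmetic genus of the Burchnall–Chaundy curve $\operatorname{Spec}\mathcal A\cup\{\infty\}$, which may be singular. Adding a real function $h(y)$ to $u$ changes none of $g,N_\pm$, since it multiplies solutions of $\mathcal L\psi=0$ by $\exp(2i\int h)$. Using such a factor, we always normalize a constraint by $\mathcal Lq=0$.

For functions $a,b$ and a differential operator $A$ one has
$$(Aa\partial^{-1}\bar b)_-=A(a)\,\partial^{-1}\bar b,\qquad (a\partial^{-1}\bar bA)_-=a\,\partial^{-1}\,\overline{A^\dagger (b)},\tag{2.3}$$
$$[\mathcal L,a\partial^{-1}\bar b]=2(a\bar b)_x+(\mathcal La)\partial^{-1}\bar b-a\partial^{-1}\overline{\mathcal Lb}.\tag{2.4}$$
Since $[\mathcal L,\partial]=-2u_x$, every constraint gives an element
$$L_\sigma=\partial+\sigma q\partial^{-1}q^\dagger\in\mathcal C .$$

**Lemma 2.1.** *The leading coefficient of a nonzero element of $\mathcal C$ is constant. Suppose that $\mathcal C$ contains an operator $L=\partial+\cdots$. Then $\mathcal C=\mathbb C((L^{-1}))$, so $\mathcal C$ is commutative, and $\operatorname{res}L\simeq u$. The space $V=\operatorname{res}\mathcal C$ satisfies*
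$$g(u)=\dim V/\mathbb C=\dim\partial_xV .\tag{2.5}$$

*Proof.* Let $A=a\partial^n+b\partial^{n-1}+\cdots\in\mathcal C$. The top two coefficients of $[\mathcal L,A]$ give $a_x=0$ and $ia_y+2b_x=0$. As $b$ is bounded, $a_y=0$. Subtracting constant multiples of powers of $L$ now shows that $\mathcal C=\mathbb C((L^{-1}))$.

For $L=\partial+a_0+a_1\partial^{-1}+\cdots$ we get $a_{0,x}=0$ and $ia_{0,y}+2(a_1-u)_x=0$. Hence $a_0$ is constant and $a_1\simeq u$.

For $A\in\mathcal C$, the differential part of $[\mathcal L,A]=0$ reads $[\mathcal L,A_+]=-2(\operatorname{res}A)_x$. So $(\operatorname{res}A)_x=0$ if and only if $A_+\in\mathcal A$. In that case $A_-\in\mathcal C$, and $\operatorname{res}A$ is constant. It follows that $n\ge1$ is an order in $\mathcal A$ exactly when $\operatorname{res}L^n$ lies in the span of $1,\operatorname{res}L,\dots,\operatorname{res}L^{n-1}$. This proves (2.5). ∎

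Expanding in powers of $\partial^{-1}$ and differentiating shows that the operator $a\partial^{-1}b^\dagger$, for rows $a,b$, determines all the products $a^{(j)}b^{(l)\dagger}$ of $x$-derivatives. Call a row $a$ with $d$ components *nondegenerate* at a point if the vectors $a^{(j)}$, $j\ge0$, span $\mathbb C^d$ there. A real-analytic row with linearly independent components is nondegenerate everywhere.

**Lemma 2.2.** *Let $a$ be nondegenerate on an $x$-interval, and let $f\partial^{-1}a^\dagger+a\partial^{-1}h^\dagger=0$. Then $f=aC$ and $h=-aC^\dagger$, with a matrix $C$ independent of $x$.*

*Proof.* We have $f^{(j)}a^{(l)\dagger}+a^{(j)}h^{(l)\dagger}=0$ for all $j,l$. So at each point, every linear relation among the $a^{(j)}$ also holds among the $f^{(j)}$. Hence $f^{(j)}=a^{(j)}C(x)$ for a unique smooth matrix $C(x)$. Differentiation gives $a^{(j)}C_x=0$ for all $j$, so $C_x=0$. Substitution gives the formula for $h$. ∎

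**Lemma 2.3.** *If $\psi\in\mathcal B$ solves $\mathcal L\psi=0$ and vanishes on a line $y=y_0$, then $\psi=0$.*

*Proof.* Put $I(y)=\int|\psi|^2\operatorname{sech}(\delta x)\,dx$. Integration by parts and the Cauchy–Schwarz inequality give $|I'|\le C\delta^{1/2}I^{1/2}$, with $C$ independent of $\delta$. Thus $I(y)\le C^2\delta(y-y_0)^2/4$. Let $\delta\downarrow0$. ∎

## 3 Spectral curve, Neumann-type equations and trace formulas

Fix a Hermitian $d\times d$ matrix $\Lambda$. For a unit row $e\in\mathbb C^d$ and a skew-Hermitian matrix $T$, put $\Pi=e^\dagger e$ and $u=e\Lambda e^\dagger$. Consider
$$e_x=eT,\qquad T_x=[\Pi,\Lambda],\tag{3.1}$$
$$e_y=ie(T^2+\Lambda+u),\qquad T_y=i[\Pi T+T\Pi,\Lambda].\tag{3.2}$$
These equations preserve $|e|=1$ and $T^\dagger=-T$. For $\Lambda=\operatorname{diag}(\lambda_j)$ we have the trace formulas
$$\sum_j|e_j|^2=1,\qquad \sum_j\lambda_j|e_j|^2=u .$$

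**Theorem 3.1.** *For all initial data, (3.1)–(3.2) has a unique real-analytic solution on $\mathbb R^2$. Its entries belong to $\mathcal B$, and $\mathcal Le=0$. The characteristic polynomial of*
$$M(\rho)=\Pi+\rho T+\rho^2\Lambda$$
*is independent of $x$ and $y$.*

*Proof.* We have $\Pi_x=[\Pi,T]$ and $\Pi_y=i[\Pi,T^2+\Lambda]$. Using $\Pi^2=\Pi$ and comparing powers of $\rho$, we obtain
$$M_x=[M,T+\rho\Lambda],\qquad M_y=i[\rho^{-2}\Pi+\rho^{-1}(\Pi T+T\Pi),M].$$
So both flows are isospectral. The coefficient of $\rho^2$ in $\operatorname{tr}M^2$ is $2u-\operatorname{tr}TT^\dagger$. Hence orbits are bounded, and both polynomial vector fields are complete.

By (3.1), $e_{xx}=e(T^2+\Lambda-u)$. Therefore (3.2) is equivalent to
$$\mathcal Le=0,\qquad T_y=\Theta:=i[e^\dagger e_x-e_x^\dagger e,\Lambda].$$
The equation $\mathcal Le=0$ implies $\Pi_y=i(e^\dagger e_x-e_x^\dagger e)_x$, that is,
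$$[\Pi_y,\Lambda]=\Theta_x .\tag{3.3}$$
Moreover $i\Theta+T_{xx}=2[e_x^\dagger e,\Lambda]$, which gives
$$e(i\Theta+T_{xx})+2e_xT_x=2(|e|^2)_x\,e\Lambda-2u_xe=-2u_xe .\tag{3.4}$$
Identity (3.3) says that the two vector fields commute on $T$. On $e$ their commutator is $i\{e(i\Theta+T_{xx})+2e_xT_x+2u_xe\}$, which vanishes by (3.4). So a joint solution exists. All its derivatives are polynomials in the bounded entries of $e,e^\dagger,T$. ∎

**Theorem 3.2.** *Suppose that $u$ has a focusing constraint $q$ with $m$ components and a defocusing constraint $p$ with $n$ components, not both zero. Then $u\simeq e\Lambda e^\dagger$ for a solution of (3.1)–(3.2) such that, for some $\beta>0$,*
$$0\le\Lambda\le\beta,\qquad\operatorname{rank}\Lambda\le m,\qquad\operatorname{rank}(\beta-\Lambda)\le n .$$
*The components of $q$ and $p$ are real-analytic in $x$.*

*Proof.* *Step 1: two commuting operators.* The difference $L_+-L_-=q\partial^{-1}q^\dagger+p\partial^{-1}p^\dagger$ lies in $\mathcal C$. By Lemma 2.1 its leading coefficient $\beta=|q|^2+|p|^2$ is a positive constant.

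Write $(q,p)=e_0B$, where the $d$ components of $e_0$ form a basis of the span of the components of $q$ and $p$. Then $BB^\dagger>0$. Put $e=\beta^{-1/2}e_0(BB^\dagger)^{1/2}$. We obtain $|e|=1$, $\mathcal Le=0$ and
$$q\partial^{-1}q^\dagger=e\Lambda\partial^{-1}e^\dagger,\qquad p\partial^{-1}p^\dagger=e(\beta-\Lambda)\partial^{-1}e^\dagger ,$$
with a constant matrix $\Lambda$ as in the statement. Normalize $u=e\Lambda e^\dagger$. The operators
$$L=\partial+e\Lambda\partial^{-1}e^\dagger,\qquad R=e\partial^{-1}e^\dagger\tag{3.5}$$
belong to $\mathcal C$, so they commute.

*Step 2: the $x$-equation where $e$ is nondegenerate.* Let $Y=\int_0^x\Pi\,dx'$. From $\partial^{-1}\Pi\partial^{-1}=Y\partial^{-1}-\partial^{-1}Y$ we find
$$0=[L,R]=f\partial^{-1}e^\dagger+e\partial^{-1}f^\dagger,\qquad f=e_x-e[Y,\Lambda].$$
On an interval where $e$ is nondegenerate, Lemma 2.2 gives $f=eC$ with $C=-C^\dagger$ independent of $x$. Then $T=[Y,\Lambda]+C$ satisfies (3.1).

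*Step 3: $e$ is nondegenerate everywhere.* Fix $y$, and let $J(x)$ be the span of the vectors $e^{(j)}(x)$. The set where $\dim J(x)$ is maximal is open. Let $I$ be one of its components.

On $I$, the derivatives of a local frame of $J(x)$ lie in $J(x)$, so $J(x)=J$ is constant. Apply Step 2 in $J$, with $\Lambda$ replaced by its compression to $J$. On $I$, the row $e$ then agrees with a global analytic solution $\tilde e$ of (3.1). The derivatives of $\tilde e$ span $J$ at every point.

At a finite endpoint of $I$, the rows $e$ and $\tilde e$ would have the same derivatives. That endpoint would then belong to the open set, which is impossible. Hence $I=\mathbb R$. By Lemma 2.3 the components of $e$ are independent on every line $y=\mathrm{const}$, so $J=\mathbb C^d$.

*Step 4: the $y$-equation.* The matrix $C$, and hence $T$, is determined by linear algebra from derivatives of $e$ and $f$. So $T$ is smooth in $(x,y)$. By (3.3), $T_y-\Theta$ is independent of $x$. By (3.4),
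$$0=\mathcal L(e_x-eT)=-ie(T_y-\Theta).$$
Nondegeneracy gives $T_y=\Theta$. ∎

## 4 Baker–Akhiezer function and Green function

For $L=S\partial S^{-1}$, with $S=1+O(\partial^{-1})$, the formal Baker–Akhiezer functions are $\psi=Se^{kx}$ and $\psi^*=(S^*)^{-1}e^{-kx}$. We use the standard identity [5]
$$[k^{-1}]\,(Ae^{kx})(Be^{-kx})=\operatorname{res}(AB^*),\tag{4.1}$$
where $[k^{-1}]$ extracts a coefficient. In particular,
$$\psi\psi^*=\sum_{j\ge-1}(\operatorname{res}L^j)\,k^{-j-1}.\tag{4.2}$$

**Theorem 4.1.** *Let $(e,T)$ solve (3.1)–(3.2), where $0\le\Lambda\le\beta$ and $\beta>0$. Put $m=\operatorname{rank}\Lambda$ and $n=\operatorname{rank}(\beta-\Lambda)$. Then $g(e\Lambda e^\dagger)\le mn$.*

*Proof.* The operators (3.5) lie in $\mathcal C$ by (2.4). So $R=\rho(L)$ for a series $\rho(k)=k^{-1}+\cdots$ with constant coefficients. Put $\phi=\partial^{-1}(e^\dagger\psi)$ and $\phi^*=\partial^{-1}(e\psi^*)$. The eigenvalue equations for $L$, $R$ and their transposes are
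$$\psi_x=k\psi-e\Lambda\phi,\quad e\phi=\rho\psi,\qquad \psi^*_x=-k\psi^*-\phi^*\Lambda e^\dagger,\quad \phi^*e^\dagger=-\rho\psi^* .\tag{4.3}$$

Let $K=k-\rho\Lambda-T$. By (3.1) and (4.3), both $K\phi-e^\dagger\psi$ and $\phi^*K+e\psi^*$ have zero $x$-derivative. They are Laurent series in $k^{-1}$ times $e^{\pm kx}$, so they vanish. Thus
$$\phi=K^{-1}e^\dagger\psi,\qquad\phi^*=-eK^{-1}\psi^*,\qquad\rho=eK^{-1}e^\dagger .\tag{4.4}$$

Next, $W=\psi\psi^*+\phi^*\Lambda\phi$ satisfies $W_x=0$. This uses only the two differential equations in (4.3), so it holds for an arbitrary smooth row $e$. By (4.1), the coefficients of $W$ are differential polynomials in $e$ and $\bar e$. They therefore equal their values at $e=0$, and $W=1$.

Regard $k,\rho$ as independent variables for a moment, and define
$$\Delta=\det K,\qquad F=\Delta\,(\rho-eK^{-1}e^\dagger)=\rho^{1-d}\det(k\rho-M(\rho)).$$
By Theorem 3.1, $F$ has constant coefficients. At $\rho=\rho(k)$, (4.4) gives $F_\rho=\Delta\,(1-eK^{-1}\Lambda K^{-1}e^\dagger)$. Substituting (4.4) in $W=1$, we obtain
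$$\psi\psi^*=\frac{\Delta(k,\rho(k);x,y)}{F_\rho(k,\rho(k))}.\tag{4.5}$$
By (4.2), $\partial_xV$ is thus contained in the span of the coefficients of the polynomial $\Delta_x$.

In the variables $z=k$ and $w=k-\beta\rho$,
$$\Delta=\det\bigl(\beta^{-1}z(\beta-\Lambda)+\beta^{-1}w\Lambda-T\bigr).$$
Diagonalizing $\Lambda$ shows that $\deg_z\Delta\le n$ and $\deg_w\Delta\le m$. The coefficient of $z^n$ is a constant times $\det(w-T')$, where $T'$ is the diagonal block of $T$ on $\ker(\beta-\Lambda)$. This block is independent of $x$, because $[\Pi,\Lambda]$ has zero diagonal blocks on the eigenspaces of $\Lambda$. The same argument applies to the coefficient of $w^m$.

Hence $\deg_z\Delta_x<n$ and $\deg_w\Delta_x<m$. So $\Delta_x$ has at most $mn$ coefficients, and (2.5) completes the proof. ∎

We now go in the opposite direction. The argument uses the spectral measure of a commuting operator, so singular curves need no separate treatment.

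**Theorem 4.2.** *If $g(u)<\infty$, then $u$ has constraints of both signs.*

*Proof.* *Step 1: a positive operator.* Let $D=-i\partial$. The algebra $\mathcal A$ has elements of all large orders and is closed under $\dagger$. Squaring a formally self-adjoint element, we obtain $H=D^\nu+\cdots\in\mathcal A$ with $\nu\ge4$ even. For each $y$, $H$ is self-adjoint and nonnegative on $L^2(\mathbb R)$, with core $C_c^\infty$.

Choose $Q\in\mathcal A$ of order $\nu+1$. Then $QH^{-1}\in\mathcal C$ has order one. After rescaling, taking the skew-adjoint part and subtracting a constant, we have $L=-L^\dagger\in\mathcal C$ of the form $\partial+O(\partial^{-1})$. Normalize $u=\operatorname{res}L$. By Lemma 2.1, $V$ is finite-dimensional.

Expanding $H$ in powers of $L$ gives
$$H=h(D)-\nu uD^{\nu-2}+(\text{order}\le\nu-3),$$
where $h$ is a real monic polynomial with constant coefficients. Let $G_\lambda(x,x';y)$ be the kernel of $(H-\lambda)^{-1}$, and put $G_\lambda^0(x,y)=G_\lambda(x,x;y)$. Rescaling $x$ by $s^{-1/\nu}$ and applying the resolvent identity gives the usual expansion
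$$G^0_{-s}=\frac1{2\pi}\int\frac{d\eta}{h(\eta)+s}+c_\nu s^{-1-1/\nu}\,u+O(s^{-1-2/\nu}),\qquad s\to+\infty,\tag{4.6}$$
where $c_\nu=\frac\nu{2\pi}\int\eta^{\nu-2}(\eta^\nu+1)^{-2}d\eta>0$.

*Step 2: $G^0_\lambda\in V$.* Let $\mathcal S_\lambda$ be the space of smooth solutions on $\mathbb R^2$ of $Hv=\lambda v$, $\mathcal Lv=0$. These equations form a compatible first-order system, with bounded coefficients, for $(v,\dots,v^{(\nu-1)})$. So $\dim\mathcal S_\lambda=\nu$, and $\mathcal S_\lambda$ restricts isomorphically to the solutions of $Hv=\lambda v$ on each line $y=\mathrm{const}$. Fix a basis $v_j(x,y,\lambda)$ by standard Cauchy data at the origin. It is entire in $\lambda$.

Variation of constants gives the formal identity
$$(H-\lambda)^{-1}=\sum_jv_j\partial^{-1}\chi_j .$$
The Wronskian of the $v_j$ does not vanish. Hence (2.3) and (2.4) show that $\bar\chi_j\in\mathcal S_{\bar\lambda}$.

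For nonreal $\lambda$, the space $\mathcal S_\lambda$ is the direct sum of the solutions that are square integrable near $x=+\infty$ and those that are square integrable near $x=-\infty$. Since all coefficients are bounded, this splitting is independent of $y$ and invariant under $\mathcal A$. Let $\pi_\lambda$ be the projection onto the first summand. For $x\ge x'$,
$$G_\lambda(x,x';y)=\sum_j(\pi_\lambda v_j)(x,y)\,\chi_j(x',y)=\sum_{j,l}m_{jl}(\lambda)\,v_j(x,y,\lambda)\,\overline{v_l(x',y,\bar\lambda)},\tag{4.7}$$
with $m_{jl}$ independent of $y$.

The orders of $H$ and $Q$ are coprime. By the Burchnall–Chaundy theorem [1, 13], $Q$ therefore has $\nu$ distinct eigenvalues on $\mathcal S_\lambda$ for all but finitely many $\lambda$. For such $\lambda$, the projection $\pi_\lambda$ is the restriction of a polynomial $B$ in $Q$. By (2.3) and (4.7),
$$G^0_\lambda=\operatorname{res}\bigl(B(H-\lambda)^{-1}\bigr)\in V .$$
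By continuity this holds for all $\lambda\notin[0,\infty)$.

*Step 3: the spectral densities lie in $V$.* By the Titchmarsh–Kodaira theorem [8, XIII.5], the spectral matrix measure of $H$ in the basis $v_j$ is obtained from $m_{jl}$ by Stieltjes inversion. It is therefore independent of $y$. Write it as a nonnegative matrix density times a positive scalar measure $\mu$ on $[0,\infty)$. Then
$$G^0_{-s}(x,y)=\int\frac{\kappa_\lambda(x,y)}{\lambda+s}\,d\mu(\lambda),\qquad s>0,\tag{4.8}$$
where $\kappa_\lambda$ is a sum of at most $\nu$ terms $|v|^2$ with $v\in\mathcal S_\lambda$.

Among continuous functions, the finite-dimensional space $V$ is defined by countably many finite linear relations between point values. By uniqueness for the Stieltjes transform, each relation passes from $G^0_{-s}$ to almost every $\kappa_\lambda$. So $\kappa_\lambda\in V\subset\mathcal B$ for almost every $\lambda$. The corresponding functions $v$ are then bounded. The equations $Hv=\lambda v$ and $\mathcal Lv=0$ bound all their derivatives, so $v\in\mathcal B$.

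*Step 4: the densities generate a linear space.* Work with the real functions in $V$, modulo constants. Choose a set of full $\mu$-measure, among these $\lambda$, on which the span $U$ of the classes of $\kappa_\lambda$ has the least dimension. Let $\Gamma\subset U$ be the convex cone generated by these classes. By (4.8) and (4.6), $U$ contains the classes of $G^0_{-s}$ and of $u$.

Suppose that $\Gamma\ne U$. Then some nonzero linear functional $\ell$ on $U$ is nonnegative on $\Gamma$. The first term of (4.6) is a constant, so
$$\int\frac s{\lambda+s}\,\ell(\kappa_\lambda)\,d\mu=s\,\ell(G^0_{-s})=O(s^{-1/\nu}).$$
By monotone convergence, $\ell(\kappa_\lambda)=0$ almost everywhere. This contradicts the minimality of $\dim U$.

Hence both $u$ and $-u$ lie in $\Gamma$. Each is thus a constant plus a finite sum of terms $|v|^2$ with $v\in\mathcal B$ and $\mathcal Lv=0$. ∎

**Lemma 4.3.** *Let $g=g(u)<\infty$, and let $q$ be a constraint with $N=N_\sigma(u)$ components. Then the space $\{Aq:A\in\mathcal A\}$ has dimension at most $g$, and $N\le2g$.*

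*Proof.* We may assume $N\ge1$. By minimality the components of $q$ are independent. By Theorems 4.2 and 3.2 and Lemma 2.3, $q$ is nondegenerate everywhere.

For $A\in\mathcal A$, the negative part of $[A,L_\sigma]=0$ reads $(Aq)\partial^{-1}q^\dagger=q\partial^{-1}(A^\dagger q)^\dagger$. Lemma 2.2 gives $Aq=qC_A$ with $C_{A^\dagger}=C_A^\dagger$. The matrix $C_A$ is also independent of $y$, because $\mathcal L(Aq)=0$. Moreover,
$$qC_Aq^\dagger=\sigma\operatorname{res}(AL_\sigma)\in V .$$

We claim that the map $C_A\mapsto qC_Aq^\dagger$ into $V/\mathbb C$ is injective. Otherwise $qCq^\dagger$ is constant for some Hermitian $C\ne0$. Choose a real $t$ such that $1+tC$ is nonnegative and singular. After a unitary rotation, $q(1+tC)^{1/2}$ is a constraint with fewer components, a contradiction. So the matrices $C_A$ form a space of dimension at most $g$.

A nonzero $A$ with $C_A=0$ annihilates $N$ independent functions, so it has order at least $N$. The elements of $\mathcal A$ of order less than $N$ form a space of dimension at least $N-g$, on which $A\mapsto C_A$ is injective. Hence $N-g\le g$. ∎

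## 5 Algebro-geometric solutions

**Theorem 5.1.** *For a real $u\in\mathcal B$ the following are equivalent.*

1. *$u$ is algebro-geometric.*
2. *$u$ has both a focusing and a defocusing constraint.*
3. *$u\simeq e\Lambda e^\dagger$ for a solution of (3.1)–(3.2).*

*In that case*
$$\tfrac12\max(N_+,N_-)\le g\le N_+N_- .\tag{5.1}$$

*Proof.* If $u\simeq0$, all statements hold with $g=N_\pm=0$. Otherwise, Theorem 4.2 gives (1)⇒(2), and Theorem 3.2 gives (2)⇒(3). Adding a scalar to $\Lambda$ changes $e$ only by a phase, so Theorem 4.1 gives (3)⇒(1). Applying Theorems 3.2 and 4.1 to minimal constraints gives $g\le N_+N_-$. The other inequality is Lemma 4.3. ∎

**Remark 5.2.** One sign is not enough. The scalar equation (2.2), with nonzero data in $C_c^\infty(\mathbb R)$, has a solution in $\mathcal B$ by its conservation laws. Its intensity is not analytic in $x$, so it is not algebro-geometric.

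We now restore all the times and specialize to smooth curves. Let $X$ be a compact Riemann surface of genus $g\ge1$, with a point $P_0$ and a local parameter $k^{-1}$ at $P_0$. We use the following standard objects [10, 13]:

- the Abel map $\mathbf A$ based at $P_0$, with holomorphic differentials normalized to have $a$-periods $2\pi i$;
- the normalized Abelian integrals $\Omega_j=k^j+O(k^{-1})$, with vectors $U_j$ of $b$-periods;
- the prime form $E=E(P_0,P)$, scaled so that $E^{-2}\sim dk$ at $P_0$.

Put $\zeta=Z+\sum t_jU_j$, with finitely many $t_j\ne0$, and
$$\Psi=\frac{\theta(\zeta+\mathbf A(P))}{\theta(\zeta)E}\,e^{\sum t_j\Omega_j(P)},\qquad
\Psi^*=\frac{\theta(\zeta-\mathbf A(P))}{\theta(\zeta)E}\,e^{-\sum t_j\Omega_j(P)} .$$
Divided by $\sqrt{dk}$, their expansions at $P_0$ are the Baker–Akhiezer functions $\psi,\psi^*$ of Krichever's solution $L$ of the KP hierarchy. The product $\Psi(t,P)\Psi^*(t',P)$ is a holomorphic differential on $X\setminus\{P_0\}$. For fixed $P$, neither $\Psi$ nor $\Psi^*$ vanishes identically in $x$ [20, Prop. 8.6]. A change of local parameter from $k$ to $f(k)$ replaces $L$ by $f(L)$ and acts triangularly on the times.

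The next theorem holds for complex data. Its constructive half is the known one [3, 6, 11], and its converse half is close to the description of rational reductions in [15]. We give the proof because Theorem 5.4 depends on it.

**Theorem 5.3.** *Let $f\in\mathbb C((k^{-1}))$. Then $f(L)_-$ is a sum of $N$ terms $a\partial^{-1}b$ if and only if $f$ is the expansion of a meromorphic function on $X$ with at most $N$ poles in $X\setminus\{P_0\}$, counted with multiplicity. In that case*
$$f(L)_-=\sum_{P\ne P_0}\operatorname{Res}_P\,f\,\Psi\partial^{-1}\Psi^* .\tag{5.2}$$

*In particular, let $f$ have simple poles $P_0,P_1,\dots,P_N$, and take $k=f$. Then $L$ satisfies (2.1) for all times, with $q_l,q_l^*$ constant multiples of $\Psi(P_l),\Psi^*(P_l)$, and*
$$u=\partial_x^2\ln\theta(\zeta)+\mathrm{const}=\sum_{l=1}^N\operatorname{Res}_{P_l}\Bigl(\frac f{E^2}\Bigr)\frac{\theta(\zeta+\mathbf A(P_l))\,\theta(\zeta-\mathbf A(P_l))}{\theta(\zeta)^2}.\tag{5.3}$$
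*For every $(X,P_0)$ such an $f$ exists with $N\le g$.*

*Proof.* By (4.1), the coefficient of $\partial^{-j-1}$ in $f(L)$ is $(-1)^j[k^{-1}]\,f\psi\,\partial^j\psi^*$. For meromorphic $f$, the residue theorem turns this into (5.2). In particular, a function $h$ holomorphic off $P_0$ gives a differential operator with $h(L)\Psi=h\Psi$.

These functions $h$ realize arbitrary finite jets at finitely many points. Applying the operators $h(L)$ to a linear relation shows that the Taylor coefficients of $\Psi$ at distinct points are linearly independent functions of $x$. The same holds for $\Psi^*$. In these coefficients, a pole of order $j$ contributes to (5.2) a nonsingular antitriangular Hankel block of size $j$. So the least number of terms $a\partial^{-1}b$ equals the number of poles.

Conversely, let $f(L)_-=\sum a_l\partial^{-1}b_l$. On a small interval, some monic differential operator $B$ annihilates all the $a_l$. Then $B'=Bf(L)$ is differential, and $f\,B\psi=B'\psi$. Hence $f=B'\Psi/B\Psi$ is meromorphic on $X$.

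Formula (5.3) is the coefficient of $\partial^{-1}$ in (5.2). Finally, choose distinct points $P_1,\dots,P_g\ne P_0$ forming a nonspecial divisor. The Riemann–Roch theorem gives a function with a simple pole at $P_0$ and at most simple poles at these points. ∎

For $N=1$ the curve is hyperelliptic, and (5.3) gives the two kinds of representation obtained in [22].

We turn to the real regular KP-I data of [7, 14]. Here $X$ has an antiholomorphic involution $\tau$ whose fixed set $X(\mathbb R)$ consists of $r$ ovals and separates $X$. Moreover $\tau P_0=P_0$, $k\circ\tau=-\bar k$, and $Z$ lies on a distinguished real torus, which exists for every such $(X,\tau,P_0,k)$. Let $X_+$ be the half on which $\operatorname{Im}(-ik)>0$ near $P_0$. We use the following known properties [7, 14], [10, Ch. 6], valid for KP-I times:

- The potential $u$ is real, the coefficients of $L$ lie in $\mathcal B$, and $L^\dagger=-L$.
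- The function $\Psi^*(P)$ is a nonzero multiple of $\overline{\Psi(\tau P)}$, the factor being independent of $x,y$.
- If $P\in X(\mathbb R)\setminus\{P_0\}$ and $\xi$ is a real local coordinate increasing along $\partial X_+$, then
$$\Psi(x,y,P)\Psi^*(x',y,P)=i\,\psi_P(x,y)\,\overline{\psi_P(x',y)}\,d\xi ,\tag{5.4}$$
where $\psi_P\in\mathcal B$ is a constant multiple of $\Psi(P)$.

By Theorem 5.3 with $N=0$ and the Weierstrass gap theorem, $g(u)$ is the genus of $X$.

A real meromorphic function $z$ is *separating* if $z^{-1}(\mathbb{RP}^1)=X(\mathbb R)$. The least degree of such a function is the *separating gonality* $\operatorname{sepgon}(X)$ [4].

**Theorem 5.4.** *Let $u$ come from real regular data on a smooth curve $X$ of genus $g$.*

*(a) The constraints of sign $\sigma$ are exactly the rows*
$$q=(\sqrt{\alpha_1}\,\psi_{P_1},\dots,\sqrt{\alpha_N}\,\psi_{P_N})\,W .\tag{5.5}$$
*Here $W$ is a constant matrix with $WW^\dagger=1$. The data $P_l,\alpha_l$ come from a real meromorphic function $z$ with simple real poles $P_0,\dots,P_N$ such that $z=-ik+O(1)$ at $P_0$ and, in coordinates $\xi$ centred at the $P_l$,*
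$$z=-\sigma\alpha_l/\xi+O(1),\qquad\alpha_l>0 .$$

*(b) We have $N_\pm(u)\le g$ and*
$$N_+(u)=\operatorname{sepgon}(X)-1 .$$
*Consequently $r-1\le N_+(u)\le(g+r-1)/2$.*

*Proof.* (a) Given $z$, formulas (5.2) and (5.4) with $f=iz$ yield
$$f(L)_-=\sigma\sum_l\alpha_l\,\psi_{P_l}\partial^{-1}\bar\psi_{P_l}.$$
Since $\operatorname{res}f(L)\simeq u$, the row (5.5) is a constraint.

Conversely, let $q$ be any constraint. By Lemma 2.1, $L_\sigma=f(L)$ with $f=k+O(k^{-1})$. By Theorem 5.3, $f$ is meromorphic on $X$. Since $L_\sigma$ is skew-adjoint, $z=-if$ is real.

The matrix $(q^{(j)}q^{(l)\dagger})$ is nonnegative. So (5.2), viewed as a Hermitian form in the independent Taylor coefficients of $\Psi$, is definite of sign $\sigma$. A pair of nonreal poles, or a multiple pole, would give a nonsingular block with a zero diagonal entry. Hence all poles are real and simple, and (5.4) fixes the signs of the residues.

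Thus $q\partial^{-1}q^\dagger=v\partial^{-1}v^\dagger$ for the nondegenerate row $v=(\sqrt{\alpha_l}\psi_{P_l})$. The derivatives of $q$ and $v$ have the same Gram matrix at each point. So $q^{(j)}=v^{(j)}W$ for a unique matrix $W$, and $WW^\dagger=1$. Differentiation gives $W_x=0$, and $\mathcal Lq=\mathcal Lv=0$ gives $W_y=0$.

(b) For a minimal constraint we may take $W=1$. Then $h(L)\in\mathcal A$ acts on $q$ by $\operatorname{diag}(h(P_l))$, and all diagonal matrices occur. Lemma 4.3 gives $N_\sigma\le g$.

For $\sigma=+1$, the harmonic function $\operatorname{Im}z$ on $X_+$ vanishes on the boundary away from the poles. Its singular part at each pole is positive. By the maximum principle $\operatorname{Im}z>0$ on $X_+$, so $z$ is separating, of degree $N+1$.

Conversely, a separating function is unramified on $X(\mathbb R)$ and maps $X_+$ onto a half-plane. After a real Möbius transformation it maps $X_+$ onto the upper half-plane and satisfies $z=-ik+O(1)$ at $P_0$. It then has the form required in (a) with $\sigma=+1$. This proves the formula for $N_+$.

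The last inequalities are the bounds $r\le\operatorname{sepgon}(X)\le(g+r+1)/2$; the upper one is Gabard's theorem (see [4]). ∎

The inequality $g\le N_+N_-$ is an analytic counterpart of the Castelnuovo–Severi inequality, and it cannot be improved.

**Theorem 5.5.** *For all $m,n\ge1$ there is a real regular theta function solution of the KP-I hierarchy with*
$$N_+=m,\qquad N_-=n,\qquad g=mn .$$
*In particular, the bounds $N_\pm\le g$ for smooth curves are also sharp.*

*Proof.* Take distinct real numbers $a_1,\dots,a_m$ and distinct real numbers $b_1,\dots,b_n$. Let $X\subset\mathbb P^1\times\mathbb P^1$ be the curve
$$w-\sum_{j=1}^m\frac1{w-a_j}=z+\sum_{j=1}^n\frac1{z-b_j}+\gamma,\qquad\gamma\in\mathbb R .$$
For all but finitely many $\gamma$, the two sides have no common critical value. Then $X$ is smooth and connected, of genus $mn$.

The left side maps each of the upper and lower half-planes into itself. So real $z$ forces real $w$, and $z$ is a separating function of degree $m+1$. Take real regular data with $P_0=(\infty,\infty)$ and $k=iz$. Theorem 5.4 gives $N_+\le m$.

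At $P_0$ we have $w=z+O(1)$. The other poles of $w$ lie over $z=b_j$, where $w=1/\xi+O(1)$ with $\xi=z-b_j$. So $w$ defines a defocusing constraint, and $N_-\le n$. Now $mn=g\le N_+N_-$ forces equality in both bounds. ∎

## 6 Outlook

For real regular potentials of rank one, the symmetry constraint is a complete method: the vector NLS equations produce every such potential exactly, and a pair of opposite constraints produces no others. Three questions remain. We do not know the best constant in the bound $N_\pm\le2g$ for singular curves. The number $N_-$ is determined by Theorem 5.4(a), but it may depend on $P_0$, and we have not identified it with a classical invariant. Finally, Theorems 3.2 and 4.2 rely on Hermitian positivity, so a corresponding characterization for KP-II would need a different argument.
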